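\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SV}{\mathbb{S}_{\V}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\bala}{\mathscr{B}}
\newcommand{\lebn}{\mathscr{L}^{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
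\newcommand{\CD}{\mathrm{CD}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\toY}{\overset{\mathrm{Y}}{\to}}

\begin{document}

\title[A short proof of the characterization of $\cala$-free Young measures]{A short proof of the characterization of\\ $\cala$-free generalized Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the duality between $\cala$-free generalized Young measures and $\cala$-quasiconvex integrands of linear growth, in the form due to Kristensen and Rai\c{t}\u{a}. The proof uses neither Alberti's rank-one theorem nor the structure theorem of De~Philippis and Rindler.
\end{abstract}

\maketitle

\section{Introduction}

Young measures \cite{Y} record the limits of non-linear quantities along a weakly convergent sequence. A sequence that is bounded only in $\LL^1$ can concentrate as well as oscillate, and the generalized Young measures of \cite{DM,AB} keep track of both effects. A basic problem is to decide which of them can occur when the sequence solves a linear system of partial differential equations.

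For oscillations of gradients, Kinderlehrer and Pedregal \cite{KP1,KP2} showed that the answer is given by Jensen's inequality for quasiconvex integrands. Fonseca and M\"uller \cite{FM} extended this to constraints $\cala v=0$ of constant rank. Concentrations at linear growth were treated for gradients in \cite{KRi,Ri2} and for symmetric gradients in \cite{DPR2}. The general constant rank case is due to Arroyo-Rabasa \cite{AR} and to Kristensen and Rai\c{t}\u{a} \cite{KR}. Recently, Scalabrino \cite{S} streamlined the approximation step of \cite{KR} by means of dyadic martingales.

The main difficulty lies in the singular part of the concentration measure, on which the characterization imposes no Jensen inequality. The papers \cite{AR,KR,S} obtain the missing inequality from the theorem of De~Philippis and Rindler \cite{DPR}, which generalizes Alberti's rank-one theorem \cite{Al}, together with the automatic convexity theorem of Kirchheim and Kristensen \cite{KK}. In \cite{KR,S}, generating sequences are then built separately for the regular and the singular part. For the related question of lower semicontinuity, proofs that avoid rank-one type theorems were given in \cite{Ri1,BCMS}.

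The aim of this paper is to prove the characterization without the structure theorem and without a separate construction for the singular part. Let $\cala$ have constant rank and spanning wave cone, let $\bala$ be a potential operator for $\cala$, of order $l$, and let $\Omega\subset\R^n$ be open and bounded. The terminology is explained in Sections~\ref{sec:prel} and~\ref{sec:ym}.

\begin{theorem}[{\cite[Theorem~1.1]{KR}}]\label{main}
Let $\nu=(\nu_x,\lambda,\nu_x^\infty)$ be a Young measure on $\Omega$ with $\lambda(\partial\Omega)=0$ and barycentre $v$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are mollifiers $\phi_j\wstar\delta_0$ and maps $u_j\in\CC_c^\infty(\Omega,\U)$ such that
\begin{equation}\label{gen}
v_j\equiv\phi_j*v+\bala u_j\toY\nu,\qquad \|u_j\|_{\WW^{l-1,1}}\to0,
\end{equation}
and $\cala v_j\to0$ in the sense of distributions on $\Omega$.
\item[(ii)] $\cala v=0$, and every $\cala$-quasiconvex $f\colon\V\to\R$ of linear growth satisfies
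\begin{equation}\label{jensen}
f\bigl(\overline\nu_x+\lambda^a(x)\overline\nu_x^\infty\bigr)\le\int_\V f\dd\nu_x+\lambda^a(x)\int_{\SV}f^\infty\dd\nu_x^\infty\quad\text{for $\lebn$-a.e. }x\in\Omega.
\end{equation}
\end{enumerate}
Moreover, \eqref{gen} alone implies \eqref{jensen}, and if \textup{(ii)} holds, then any sequence of mollifiers can be used in \textup{(i)}.
\end{theorem}

The clause $\cala v_j\to0$ is not displayed in \cite[Theorem~1.1]{KR}, but it has to be understood there. Indeed, \eqref{gen} holds with $u_j=0$ for the elementary Young measure of any $v\in\LL^1(\Omega,\V)$, whether or not $v$ is $\cala$-free. Since $\cala v_j=\cala(\phi_j*v)\to\cala v$, the clause says exactly that $\cala v=0$. The assumption $\lebn(\partial\Omega)=0$ of \cite{KR} will not be needed.

Three observations shorten the proof. The first replaces the structure theorem. We test the quasiconvexity of $f$, at a point of differentiability, with $\varepsilon$ times a cut-off of the measure $v$ itself. As $\varepsilon\searrow0$, the absolutely continuous part sees only the derivative of $f$, while the singular part still sees $f^\infty$. This gives the information on $v^s$ that we need (Proposition~\ref{singular}). The rescaling of $f$ involved comes from \cite[Section~4]{KR} and \cite{KR2}, where it is applied to \eqref{jensen} at points of diffuse concentration. Its use as a substitute for \cite{Al,DPR} appears to be new.

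Second, the resulting inequality is preserved by convolution. We can therefore mollify the singular part of $\nu$ without losing \eqref{jensen}, and only absolutely continuous concentration remains to be generated. The closest precedent is the Jensen inequality for averages of concentration-angle measures in \cite{S}.

Third, it is enough to match finitely many moments at a time. The separation argument of \cite{KP1,KP2} then takes place in $\R^N$, and no metric on Young measures is needed. One patching lemma yields the convexity of the set of attainable moments, the quasiconvexity of envelopes, and the passage to inhomogeneous Young measures.

Apart from the existence of $\bala$, which is presupposed by the statement, we quote only textbook results. The least elementary of these are Rademacher's theorem and Reshetnyak's continuity theorem.

Section~\ref{sec:prel} contains, with proofs, the facts about operators and integrands that we use. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:general} we note that the proof of necessity applies to every $\cala$-free generating sequence.

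\section{Preliminaries}\label{sec:prel}

Throughout, $\U,\V,\W$ are finite dimensional Euclidean spaces and $\SV$ is the unit sphere of $\V$. We put $\X=(-\frac12,\frac12)^n$ and $\T=\R^n/\Z^n$. Measures on $\Omega$ are extended by zero, and $w=w^a\lebn+w^s$ is the Lebesgue decomposition of a measure $w$. For a positively $1$-homogeneous $h$ we write $h(w^s)$ for the measure $h(\mathrm{d}w^s/\mathrm{d}|w^s|)\,|w^s|$. Mollifiers are non-negative functions $\phi_j\in\CC^\infty_c(\R^n)$ of integral one with $\phi_j\wstar\delta_0$.

\subsection{Linear partial differential operators}

Let $\cala=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where $k\geq1$ and the $A_\alpha\colon\V\to\W$ are linear. We assume that the symbol $\cala(\xi)=\sum_\alpha\xi^\alpha A_\alpha$ has the same rank for all $\xi\in\R^n\setminus\{0\}$, and that the wave cone $\bigcup_{\xi\ne0}\ker\cala(\xi)$ spans $\V$. A potential operator is a homogeneous constant coefficient operator $\bala$ from $\U$ to $\V$, of order $l\ge1$, such that
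\begin{equation}\label{exact}
\operatorname{im}\bala(\xi)=\ker\cala(\xi)\quad\text{for all }\xi\ne0.
\end{equation}
Every $\cala$ of constant rank has one \cite{R}.

Our first lemma says that cutting off an $\cala$-free measure causes only an absolutely continuous error. For $v=Du$ this is the formula $D(\eta u)=\eta v+u\otimes D\eta$. In general we use the Fourier projection of \cite{Mu,FM}.

\begin{lemma}\label{cutoff}
Let $O\subset\X$ be open, let $v\in\M(O,\V)$ satisfy $\cala v=0$, and let $\eta\in\CC_c^\infty(O)$. Then there is $g\in\LL^1(\T,\V)$ such that the measure $w=\eta v-g\lebn$ on $\T$ has mean zero and satisfies $\cala w=0$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\cala(\eta v)=\sum_{|\beta|<k}\partial^\beta\rho_\beta$, where each $\rho_\beta$ is the product of $v$ with a matrix field of class $\CC^\infty_c(O)$. Since the rank is constant, the Moore--Penrose inverse $\cala(\xi)^\dagger$ is smooth for $\xi\neq0$. So
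$$
M_\beta(\xi)=(2\pi\mathrm{i})^{|\beta|-k}\xi^\beta\cala(\xi)^\dagger
$$
is smooth for $\xi\ne0$ and homogeneous of degree $|\beta|-k\le-1$.

Choose $\psi\in\CC_c^\infty(\R^n\setminus\{0\})$ with $\sum_{j\ge0}\psi(2^{-j}\xi)=1$ for $|\xi|\ge1$, and let $\gamma_\beta$ be the Schwartz function with Fourier transform $\psi M_\beta$. The series
$$
\Gamma_\beta=\sum_{j\ge0}2^{j(|\beta|-k)}\,2^{jn}\gamma_\beta(2^j\,\cdot\,)
$$
converges in $\LL^1(\R^n)$, and $\widehat{\Gamma}_\beta(\xi)=M_\beta(\xi)$ for $|\xi|\ge1$. Let $g\in\LL^1(\T)$ be the periodization of $\sum_\beta\Gamma_\beta*\rho_\beta$. For $\xi\in\Z^n\setminus\{0\}$ we have
$$
\widehat g(\xi)=\sum_{|\beta|<k} M_\beta(\xi)\widehat\rho_\beta(\xi)=\cala(\xi)^\dagger\cala(\xi)\widehat{\eta v}(\xi).
$$
As $\cala(\xi)\cala(\xi)^\dagger\cala(\xi)=\cala(\xi)$, it follows that $\cala g=\cala(\eta v)$ on $\T$. It remains to replace $g$ by its real part and to add a suitable constant.
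\end{proof}

\subsection{$\cala$-quasiconvex integrands}

A \emph{test field} is a map $w\in\CC^\infty(\T,\V)$ of mean zero with $\cala w=0$. A Borel function $f\colon\V\to\R$ of linear growth, $|f|\le c(1+|\cdot|)$, is \emph{$\cala$-quasiconvex} \cite{FM} if
$$
f(z)\le\int_\X f(z+w)\dd x\quad\text{for all $z\in\V$ and all test fields $w$.}
$$
We denote the class of these integrands by $\QC$. The (upper) recession integrand of $f$ is $f^\infty(z)=\limsup_{t\to\infty,\,z'\to z}f(tz')/t$. For Lipschitz $f$ one may keep $z'=z$ here.

Let $\HH$ be the space of continuous $\Phi\colon\V\to\R$ such that $\Phi(tz)/t$ converges locally uniformly in $z$ as $t\to\infty$, with the norm $\sup|\Phi|/(1+|\cdot|)$. Division by $1+|\cdot|$ identifies $\HH$ with the continuous functions on the compactification $\V\sqcup\SV$, so $\HH$ is separable. Lipschitz integrands are dense in $\HH$. Indeed, $\Phi^\infty$ can be approximated by positively $1$-homogeneous ones, and $\Phi-\Phi^\infty$ by compactly supported ones.

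The next three lemmas are standard; compare \cite[Proposition~3.4]{FM} and \cite[Lemma~6.3]{KK}.

\begin{lemma}\label{basic}
There is a basis $e_1,\dots,e_d$ of $\V$ such that every $f\in\QC$ satisfies
\begin{equation}\label{slope}
f(z+e_i)\le f(z)+f^\infty(e_i)\quad\text{for all }z\in\V,\ 1\le i\le d.
\end{equation}
Moreover, every $f\in\QC$ is Lipschitz, and $f^\infty\in\QC\cap\HH$.
\end{lemma}

\begin{proof}
By \eqref{exact} and the spanning condition, $\V$ has a basis of the form $e_i=\bala(\xi_i)b_i$. After perturbing and rescaling the $\xi_i$, we may assume that $\xi_i\in\Z^n\setminus\{0\}$. If $\theta\colon\R\to\R$ is smooth, $1$-periodic and of mean zero, then $\theta(x\cdot\xi_i)e_i$ is a test field, so
$$
f(z)\le\int_0^1f(z+\theta(t)e_i)\dd t.
$$
This extends to two-valued step functions $\theta$ of mean zero, because mollification changes them only on a set of small measure. Hence $t\mapsto f(z+te_i)$ is convex. By linear growth its slopes are bounded by $c|e_i|$, so $f$ is Lipschitz. Its difference quotients at $0$ increase to $f^\infty(e_i)$, which gives \eqref{slope}. Finally, the integrands $f(t\,\cdot\,)/t$ are equi-Lipschitz and belong to $\QC$. Thus the positively $1$-homogeneous function $f^\infty$ is Lipschitz, and it lies in $\QC$ by Fatou's lemma.
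\end{proof}

\begin{lemma}\label{countable}
There is a countable set $\QC_0\subset\QC\cap\HH$ with the following property. Let $z\in\V$, let $\mu$ be a probability measure on $\V$ with finite first moment, and let $\sigma\in\M^+(\SV)$. If
\begin{equation}\label{hom}
f(z)\le\langle f,\mu\rangle+\langle f^\infty,\sigma\rangle
\end{equation}
holds for all $f\in\QC_0$, then it holds for all $f\in\QC$.
\end{lemma}

\begin{proof}
Take $\QC_0$ dense in $\QC\cap\HH$. Both sides of \eqref{hom} are continuous on $\HH$, so \eqref{hom} holds on $\QC\cap\HH$. For $f\in\QC$, the Lipschitz integrands $f_i=\max\{f,f^\infty-i\}$ belong to $\QC$ and satisfy $f_i(ty)/t\to f^\infty(y)$ as $t\to\infty$. So $f_i\in\HH$ and $f_i^\infty=f^\infty$. Since $f_i\searrow f$, the claim follows by monotone convergence.
\end{proof}

\begin{lemma}\label{measures}
Let $f\in\QC\cap\HH$ and $z\in\V$. If $w\in\M(\T,\V)$ has mean zero, $\cala w=0$ and $|w|(\partial\X)=0$, then
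$$
f(z)\le\int_\X f(z+w^a)\dd x+\int_\X f^\infty(w^s).
$$
\end{lemma}

\begin{proof}
Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP} says that if vector measures satisfy $\mu_j\wstar\mu$ in $\X$ and $|\mu_j|(\X)\to|\mu|(\X)$, then
$$
\int_\X H\Bigl(\frac{\mathrm{d}\mu_j}{\mathrm{d}|\mu_j|}\Bigr)\dd|\mu_j|\to\int_\X H\Bigl(\frac{\mathrm{d}\mu}{\mathrm{d}|\mu|}\Bigr)\dd|\mu|
$$
for every continuous $H$. It applies to $\mu=(\lebn,w)$ and $\mu_j=\phi_j*\mu$, since convolution on $\T$ does not increase the total variation. Take $H(t,y)=|t|f(z+y/|t|)$ and $H(0,y)=f^\infty(y)$. The left-hand side is then $\int_\X f(z+\phi_j*w)\dd x$, which is at least $f(z)$ because $\phi_j*w$ is a test field.
\end{proof}

The last lemma is a form of the automatic convexity of Kirchheim and Kristensen \cite{KK}, and the idea of the proof is theirs. The point $p$ is not assumed to lie in the wave cone.

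\begin{lemma}\label{support}
Let $h\in\QC$ be positively $1$-homogeneous, and let $p\in\V$ satisfy
\begin{equation}\label{subadd}
h(z+p)\le h(z)+h(p)\quad\text{for all }z\in\V.
\end{equation}
Then there is a linear function $\ell\le h$ with $\ell(p)=h(p)$.
\end{lemma}

\begin{proof}
By homogeneity, \eqref{subadd} holds for all positive multiples of $p$. Hence $h(z+sp)-sh(p)$ is non-increasing in $s\ge0$. It is also bounded below by $-\lip(h)|z|$. Its limit $h_p(z)$ as $s\to\infty$ defines a positively $1$-homogeneous member of $\QC$ with
$$
h_p\le h,\qquad h_p(z+tp)=h_p(z)+th(p)\quad(z\in\V,\ t\in\R).
$$
Furthermore, if $h(z+tq)=h(z)+tc$ for some $q,c$ and all $z,t$, then the same identity holds for $h_p$.

By \eqref{slope}, this operation can be applied with $e_i$ in place of $p$ to any positively $1$-homogeneous member of $\QC$. So we may put $\ell=(\cdots((h_p)_{e_1})\cdots)_{e_d}$. Then $\ell\le h$, $\ell(0)=0$, and $\ell$ has constant slope in each of the directions $e_1,\dots,e_d$, so it is linear. Its slope in the direction $p$ is $h(p)$.
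\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{Young measures}\label{sec:ym}

A Young measure $\nu=(\nu_x,\lambda,\nu_x^\infty)$ on $\Omega$ consists of a measure $\lambda\in\M^+(\overline\Omega)$ and two families of probability measures, $\nu_x$ on $\V$ and $\nu_x^\infty$ on $\SV$. These are weakly* measurable with respect to $\lebn$ and $\lambda$, respectively, and $\int_\Omega\langle|\cdot|,\nu_x\rangle\dd x<\infty$. Their centres of mass are written $\overline\nu_x$ and $\overline\nu_x^\infty$.

From now on we fix $\nu$ with $\lambda(\partial\Omega)=0$. For $\Phi\in\HH$, or for a vector of such integrands, let $[\Phi]$ be the bounded measure on $\Omega$ given by
$$
[\Phi]^a(x)=\langle\Phi,\nu_x\rangle+\lambda^a(x)\langle\Phi^\infty,\nu_x^\infty\rangle,\qquad[\Phi]^s=\langle\Phi^\infty,\nu_\cdot^\infty\rangle\lambda^s.
$$
The barycentre of $\nu$ is $v=[\mathrm{id}]$. Thus $v^s=\overline\nu_\cdot^\infty\lambda^s$, and for $f\in\HH$ the inequality \eqref{jensen} reads $f(v^a)\le[f]^a$.

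A sequence $v_j\in\M(\Omega,\V)$ generates $\nu$, written $v_j\toY\nu$, if
\begin{equation}\label{defgen}
\int_\Omega\eta\,\Phi(v_j^a)\dd x+\int_\Omega\eta\,\Phi^\infty(v_j^s)\to\int_\Omega\eta\dd[\Phi]\quad\text{for all }\eta\in\CC(\overline\Omega),\ \Phi\in\HH.
\end{equation}
The choice $\eta=1$, $\Phi=1+|\cdot|$ shows that such a sequence is bounded. By the Stone--Weierstrass theorem, \eqref{defgen} is therefore equivalent to the definition in \cite{KR}, which uses $x$-dependent integrands.

We fix dense sequences $(\eta_i)$ in $\CC(\overline\Omega)$ and $(\Phi_i)$ in $\HH$, with $\eta_1=1$, $\Phi_1=1+|\cdot|$ and all $\Phi_i$ Lipschitz. By the same boundedness, it suffices to check \eqref{defgen} for the pairs $(\eta_i,\Phi_{i'})$.

\subsection{Singular concentration}

Following \cite[Section~4]{KR} and \cite{KR2}, we define the convex deficiency integrand of a Lipschitz function $f$ by
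$$
\CD_f(p)=\sup\{f'(z)\cdot p:\ f\text{ is differentiable at }z\}.
$$
By Rademacher's theorem, every mollification of $f$ has derivative at most $\CD_f(p)$ in the direction $p$. Hence
\begin{equation}\label{cd}
f(z+p)\le f(z)+\CD_f(p)\quad\text{for all }z,p\in\V.
\end{equation}
The next result takes the place of the structure theorem.

\begin{proposition}\label{singular}
Suppose that $\cala v=0$, and let $f\in\QC\cap\HH$. Then
$$
\CD_f(\overline\nu_x^\infty)\le f^\infty(\overline\nu_x^\infty)\le\langle f^\infty,\nu_x^\infty\rangle\quad\text{for $\lambda^s$-a.e. }x\in\Omega.
$$
\end{proposition}

\begin{proof}
Write $p(x)=\overline\nu_x^\infty$. Let $0\le\eta\in\CC_c^\infty(\Omega)$ be supported in a translate of $\X$, which we may take to be $\X$ itself. The measure $w$ from Lemma~\ref{cutoff} satisfies
$$
w^s=\eta p\,\lambda^s,\qquad\int_\X w^a\dd x=-\int\eta p\dd\lambda^s.
$$
Let $f$ be differentiable at $z$. Lemma~\ref{measures}, applied to $\varepsilon w$ with $\varepsilon>0$, gives
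$$
0\le\int_\X\frac{f(z+\varepsilon w^a)-f(z)}{\varepsilon}\dd x+\int\eta f^\infty(p)\dd\lambda^s.
$$
The difference quotient is dominated by $\lip(f)|w^a|\in\LL^1(\X)$ and tends to $f'(z)\cdot w^a$ as $\varepsilon\searrow0$. Therefore
$$
0\le\int\eta\,\bigl(f^\infty(p)-f'(z)\cdot p\bigr)\dd\lambda^s.
$$
Since $\eta$ is arbitrary, $f'(z)\cdot p\le f^\infty(p)$ holds $\lambda^s$-almost everywhere. Letting $f'(z)$ run through a countable dense subset of the range of $f'$, we obtain the first inequality.

Now apply the first inequality to $h=f^\infty\in\QC\cap\HH$. Together with \eqref{cd}, it shows that $p(x)$ satisfies \eqref{subadd} for $\lambda^s$-a.e.\ $x$. For such $x$, the linear function from Lemma~\ref{support} gives
$$
h(p(x))=\ell(p(x))=\langle\ell,\nu_x^\infty\rangle\le\langle h,\nu_x^\infty\rangle,
$$
which is the second inequality.
\end{proof}

\subsection{The Hahn--Banach argument}

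For a Lipschitz map $\Phi\colon\V\to\R^N$ and $z\in\V$, consider the set of attainable moments
$$
Y_\Phi(z)=\Bigl\{\int_\X\Phi(z+\bala u)\dd x:\ u\in\CC_c^\infty(\X,\U)\Bigr\}\subset\R^N.
$$
We begin with the patching lemma.

\begin{lemma}\label{patch}
Let $D\subset\R^n$ be open and bounded. Let $w\in\LL^1(D,\V)$ and $m\in\LL^1(D,\R^N)$ satisfy $m(x)\in\overline{Y_\Phi(w(x))}$ for a.e.\ $x$. Then for every $\varepsilon>0$ and every finite set $E\subset\CC(\overline D)$ there is $u\in\CC_c^\infty(D,\U)$ such that
$$
\|u\|_{\WW^{l-1,\infty}}<\varepsilon\quad\text{and}\quad\Bigl|\int_D\eta\,\bigl(\Phi(w+\bala u)-m\bigr)\dd x\Bigr|<\varepsilon\quad\text{for all }\eta\in E.
$$
\end{lemma}

\begin{proof}
As $\Phi$ is Lipschitz, the integrals depend continuously on $(w,m)\in\LL^1$, uniformly in $u$. So we may replace $(w,m)$ by an $\LL^1$-approximation.

The pair $(w,m)$ takes values in the closure of $G=\{(z,y):y\in Y_\Phi(z)\}$. Let $(c_i)$ be a dense sequence in $G$ with $c_1=(0,\Phi(0))$. Replacing each value of $(w,m)$ by the first nearest point among $c_1,\dots,c_I$ gives simple maps, which converge to $(w,m)$ in $\LL^1$ as $I\to\infty$ by dominated convergence. Their level sets can be approximated in measure by disjoint finite unions of dyadic cubes. We may thus assume that there are finitely many disjoint dyadic cubes $Q\subset D$ on which
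$$
w=z_Q,\qquad m=\int_\X\Phi(z_Q+\bala u_Q)\dd x,\qquad\text{with }z_Q\in\V,\ u_Q\in\CC_c^\infty(\X,\U),
$$
and that $(w,m)=(0,\Phi(0))$ elsewhere.

Divide each $Q$ into cubes $a+r\X$ of small dyadic side $r$. Put $u(x)=r^lu_Q((x-a)/r)$ on each of them, and $u=0$ elsewhere. Then $\|u\|_{\WW^{l-1,\infty}}=O(r)$. The function $\Phi(w+\bala u)-m$ is bounded independently of $r$, has mean zero on each small cube, and vanishes outside the cubes $Q$. Since each $\eta\in E$ is uniformly continuous, the integrals tend to zero with $r$.
\end{proof}

\begin{lemma}\label{hb}
Let $z,\mu,\sigma$ be as in Lemma~\ref{countable}, and suppose that \eqref{hom} holds for all $f\in\QC$. If $\Phi\in\HH^N$ is Lipschitz, then
$$
y\equiv\langle\Phi,\mu\rangle+\langle\Phi^\infty,\sigma\rangle\in\overline{Y_\Phi(z)}.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{patch}, with $D=\X$, $E=\{1\}$, $w\equiv z$ and a two-valued $m$, shows that $\overline{Y_\Phi(z)}$ is convex. Suppose that it does not contain $y$. Then there is $a\in\R^N$ such that $a\cdot y<f(z)$, where
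$$
f(\zeta)=\inf Y_\Psi(\zeta)\quad(\zeta\in\V),\qquad\Psi=a\cdot\Phi.
$$
The function $f$ is an infimum of equi-Lipschitz functions and is finite at $z$, so it is real valued and Lipschitz. Also $f\le\Psi$, and hence $f^\infty\le\Psi^\infty$. It suffices to show that $f\in\QC$, for then \eqref{hom} gives the contradiction
$$
f(z)\le\langle\Psi,\mu\rangle+\langle\Psi^\infty,\sigma\rangle=a\cdot y.
$$

Let $\zeta\in\V$ and $u_0\in\CC_c^\infty(\X,\U)$. Apply Lemma~\ref{patch} to $\Psi$, with $w=\zeta+\bala u_0$ and $m=f(w)$. For every $\varepsilon>0$ it provides $u\in\CC_c^\infty(\X,\U)$ with
\begin{equation}\label{envelope}
f(\zeta)\le\int_\X\Psi\bigl(\zeta+\bala(u_0+u)\bigr)\dd x\le\int_\X f(\zeta+\bala u_0)\dd x+\varepsilon.
\end{equation}

We pass from $\bala u_0$ to an arbitrary test field $w$ as in \cite{R}. Truncating the Fourier series, we may assume that $w$ is a trigonometric polynomial. By \eqref{exact}, $w=\bala\varphi$ for a trigonometric polynomial $\varphi$. For $\chi\in\CC_c^\infty(\X,[0,1])$ and $j\in\mathbb N$, the map $u_0=j^{-l}\chi\,\varphi(j\,\cdot\,)$ satisfies $\bala u_0=\chi\,w(j\,\cdot\,)+O(1/j)$ uniformly. Since $w(j\,\cdot\,)$ and $w$ have the same distribution on $\X$, letting $\varepsilon\searrow0$ and $j\to\infty$ in \eqref{envelope} yields
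$$
f(\zeta)\le\int_\X f(\zeta+w)\dd x+\lip(f)\|w\|_\infty\int_\X(1-\chi)\dd x.
$$
Letting $\chi\nearrow1$ we conclude that $f\in\QC$.
\end{proof}

\subsection{Inhomogenization}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Let $(\phi_j)$ be any sequence of mollifiers. We mollify the singular parts of $v$ and $\nu$, putting for a.e.\ $x\in\Omega$
$$
w_j(x)=v^a(x)+(\phi_j*v^s)(x),\qquad\sigma_{j,x}=\lambda^a(x)\nu_x^\infty+\int_\Omega\phi_j(x-y)\,\nu_y^\infty\dd\lambda^s(y).
$$
Then $\sigma_{j,x}\in\M^+(\SV)$ and, for $\Phi\in\HH$,
\begin{equation}\label{moments}
\langle\Phi,\nu_x\rangle+\langle\Phi^\infty,\sigma_{j,x}\rangle=[\Phi]^a(x)+(\phi_j*[\Phi]^s)(x).
\end{equation}
Let $f\in\QC_0$. Almost everywhere in $\Omega$ we have
\begin{align*}
f(w_j)&\le f(v^a)+\CD_f(\phi_j*v^s)&&\text{by \eqref{cd}}\\
&\le f(v^a)+\phi_j*\bigl(\CD_f(\overline\nu_\cdot^\infty)\lambda^s\bigr)&&\text{as $\CD_f$ is a supremum of linear functions}\\
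&\le[f]^a+\phi_j*[f]^s&&\text{by \eqref{jensen} and Proposition~\ref{singular}.}
\end{align*}
By \eqref{moments} and Lemma~\ref{countable}, for a.e.\ $x$ the triple $(w_j(x),\nu_x,\sigma_{j,x})$ therefore satisfies \eqref{hom} for all $f\in\QC$. Lemma~\ref{hb} now shows that Lemma~\ref{patch} applies on $\Omega$ with
$$
\Phi=(\Phi_1,\dots,\Phi_j),\qquad w=w_j,\qquad m=[\Phi]^a+\phi_j*[\Phi]^s.
$$
We obtain $u_j\in\CC_c^\infty(\Omega,\U)$ with $\|u_j\|_{\WW^{l-1,\infty}}<1/j$ and
$$
\Bigl|\int_\Omega\eta_i\,\Phi_{i'}(w_j+\bala u_j)\dd x-\int_\Omega\eta_i\,\bigl([\Phi_{i'}]^a+\phi_j*[\Phi_{i'}]^s\bigr)\dd x\Bigr|<\frac1j\quad\text{for }i,i'\le j.
$$

Fix $i,i'$ and let $j\to\infty$. For $y\in\Omega$ we have $\int_\Omega\eta_i(x)\phi_j(x-y)\dd x\to\eta_i(y)$ boundedly, so the second integral tends to $\int_\Omega\eta_i\dd[\Phi_{i'}]$. In the first integral we may replace $w_j$ by $\phi_j*v$, because $\Phi_{i'}$ is Lipschitz and $w_j-\phi_j*v=v^a-\phi_j*v^a\to0$ in $\LL^1$. This proves \eqref{gen}. Finally, $\cala v_j\to\cala v=0$ in the sense of distributions on $\Omega$.
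\end{proof}

\subsection{Necessity}\label{sec:nec}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Since $\cala\bala=0$, we have $\cala v=\lim\cala v_j=0$. From here on we use only \eqref{gen}. By Lemma~\ref{countable} it suffices to prove \eqref{jensen} for a fixed $f\in\QC_0$. Put $L=\lip(f)$. Comparing $f(z+\theta(y-z))$ with $f(y)$ and with $f(z)$, and averaging with weights $\theta$ and $1-\theta$, we find for $y,z\in\V$ and $\theta\in[0,1]$ that
\begin{equation}\label{interp}
f\bigl(z+\theta(y-z)\bigr)-f(z)\le\theta\bigl(f(y)-f(z)\bigr)+2L\theta(1-\theta)(|y|+|z|).
\end{equation}

Let $z\in\V$, and let $\eta\in\CC_c^\infty(\Omega,[0,1])$ be supported in a translate of $\X$. The periodic extension of $\bala(\eta u_j)$ is a test field, so
$$
0\le\int_\Omega\bigl(f(z+\bala(\eta u_j))-f(z)\bigr)\dd x.
$$
By the Leibniz rule and $\|u_j\|_{\WW^{l-1,1}}\to0$,
\begin{equation}\label{split}
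\bala(\eta u_j)=\eta\,(v_j-z)-\eta\,(\phi_j*v-z)-g_j,\qquad\text{where }\|g_j\|_{\LL^1}\to0.
\end{equation}
We remove the last two terms using the Lipschitz bound and $|\phi_j*v-z|\le\phi_j*|v-z\lebn|$. We then apply \eqref{interp} with $\theta=\eta(x)$ and $y=v_j(x)$, and let $j\to\infty$. With $\tau=[\,|\cdot|\,]$ the result is
\begin{equation}\label{local}
f(z)\int\eta\dd x\le\int\eta\dd[f]+2L\int\eta(1-\eta)\dd\bigl(\tau+|z|\lebn\bigr)+L\int\eta\dd|v-z\lebn|.
\end{equation}

By Lebesgue's differentiation theorem, a.e.\ $x_0\in\Omega$ satisfies
$$
r^{-n}\,|\rho-\rho^a(x_0)\lebn|(x_0+r\X)\to0\quad\text{as }r\searrow0
$$
for each of the three measures $\rho=v,[f],\tau$. In \eqref{local} take $z=v^a(x_0)$ and $\eta=\chi((\cdot-x_0)/r)$, where $\chi\in\CC_c^\infty(\X,[0,1])$. Dividing by $r^n$ and letting $r\searrow0$ gives
$$
f(v^a(x_0))\int_\X\chi\dd x\le[f]^a(x_0)\int_\X\chi\dd x+2L\bigl(\tau^a(x_0)+|z|\bigr)\int_\X\chi(1-\chi)\dd x.
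$$
As $\chi\nearrow1$ we obtain \eqref{jensen} at $x_0$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{On general $\cala$-free sequences}\label{sec:general}

The special form of the sequence in \eqref{gen} entered Section~\ref{sec:nec} only through \eqref{split}. Lemma~\ref{cutoff} gives the same splitting for any $\cala$-free sequence. We thus recover the following known complement to Theorem~\ref{main} (see \cite{ARDPR,AR}).

\begin{proposition}
If $\nu$ is generated by measures $v_j\in\M(\Omega,\V)$ with $\cala v_j=0$, then condition \textup{(ii)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Testing \eqref{defgen} with linear integrands gives $v_j\wstar v$, so $\cala v=0$. Let $f,z,\eta$ be as in Section~\ref{sec:nec}, with $\eta$ supported in $\X$ after a translation. Take mollifiers whose supports shrink to the origin. The measures $v_j-\phi_j*v$ tend weakly* to zero, and for large $j$ they are $\cala$-free near the support of $\eta$. Let $w_j=\eta(v_j-\phi_j*v)-g_j\lebn$ be given by Lemma~\ref{cutoff}.

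The corresponding measures $\rho_{\beta,j}$ in the proof of that lemma are bounded, are supported in a fixed compact set, and tend weakly* to zero. Hence $\Gamma*\rho_{\beta,j}\to0$ in $\LL^1$ for every kernel $\Gamma\in\CC_c(\R^n)$, and by density for every $\Gamma\in\LL^1(\R^n)$. The constants added in that proof also tend to zero, so $\|g_j\|_{\LL^1}\to0$. Lemma~\ref{measures} gives
$$
0\le\int_\X\bigl(f(z+w_j^a)-f(z)\bigr)\dd x+\int\eta\,f^\infty(v_j^s),
$$
and $w_j^a$ equals the right-hand side of \eqref{split} with $v_j^a$ in place of $v_j$. Now \eqref{local} follows from \eqref{interp} and \eqref{defgen} as before, and it implies \eqref{jensen}.
\end{proof}

\end{document}
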